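\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\RR}{\mathbb R}
\newcommand{\RX}{\left]-\infty,+\infty\right]}
\newcommand{\half}{\tfrac12}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\gra}{\operatorname{gra}}
\newcommand{\To}{\rightrightarrows}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\textup{\theenumi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{{\sffamily A Short Proof of the Characterization of\\
Borwein-Wiersma Decomposable Linear Relations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A monotone matrix is the sum of the gradient of a convex quadratic function
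and a skew matrix. Bauschke, Wang and Yao proved that a maximal monotone
linear relation $A$ on a reflexive Banach space splits in the same way, into
a subdifferential operator and a skew operator, exactly when
$\dom A\subseteq\dom A^*$.

We give a short, self-contained proof of their theorem. Both directions are
read off from one identity: the quadratic form of a monotone linear relation,
taken without closure, has subdifferential $\half A+\half A^*$. The proof uses
no structure theory of monotone operators and is valid in every real Banach
space. It also yields the explicit decomposition and the uniqueness of the
subdifferential part on $\dom A$.
\end{abstract}

\section{Introduction}

Subdifferential operators and skew linear operators are the two basic examples
of monotone operators. Following work of Asplund \cite{Asplund}, Borwein and
Wiersma \cite{BW} studied the operators that are sums of one of each. For
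maximal monotone linear relations on reflexive spaces, Bauschke, Wang and Yao
\cite[Theorem~5.1]{BWY} showed that such a decomposition exists if and only if
$\dom A\subseteq\dom A^*$. The same domain condition appears in the work of
Hassi, de Snoo and Szafraniec \cite{HSS} on Cartesian decompositions in
Hilbert space. The aim of this note is to prove the theorem of \cite{BWY}
directly from the definitions (see Theorem~\ref{t:main}).

The longer half of the proof in \cite{BWY} is necessity. It first shows that a
linear subdifferential operator with closed domain is self-adjoint. This uses
the density of $\dom\partial f$ in $\dom f$, automatic continuity of convex
functions, the max formula for directional derivatives, and a computation with
mixed second differences. General domains are then handled by constructing
auxiliary maximal monotone relations with finite-dimensional domains
\cite[Lemma~4.1 to Lemma~4.4]{BWY}. The proof of sufficiency invokes the
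Br\'ezis-Browder theorem, structural results from \cite{BWY3}, and
\cite[Proposition~3.3]{Yao}. Bauschke, Borwein, Wang and Yao
\cite[Propositions~5.2 and~5.4]{BBWY} later established the ingredients of
sufficiency in general Banach spaces. The decomposition is also studied in
Yao's thesis \cite{YaoThesis}, which is set in general Banach spaces and of
which we have seen only the abstract. We claim no novelty for the removal of
reflexivity.

Our proof replaces all of these tools by the identity
\[
\partial q_A=A_+
\]
between the quadratic form $q_A$ and the symmetric part $A_+$ of an arbitrary
monotone linear relation, together with an integration along lines through the
origin. The identity is familiar for everywhere defined linear operators
\cite{PS}; for maximal monotone relations on $\RR^n$, see
\cite[Section~4.2]{PW}. The closest general result we know is the inclusion
$\gra A_+\subseteq\gra\partial\overline{q_A}$ of
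\cite[Proposition~5.4(ii)]{BBWY}, which concerns the lower semicontinuous hull
of $q_A$. That inclusion can be strict (see Example~\ref{ex:volterra}). The
simplification comes from \emph{not} passing to the hull: the inclusion is then
an equality, and so it proves necessity as well as sufficiency.

The other devices are borrowed. Recovering a potential along rays is classical,
and it is the idea behind Fitzpatrick's last function \cite{BW,BorVan}. The
scaling argument in Lemma~\ref{l:key} is standard; compare
\cite[Proposition~5.1(vi)]{BBWY}. The form $\partial\overline{q_A}+S$ of the
decomposition, and the final appeal to maximality, come from
\cite[Theorem~3.7]{BWY}.

Section~\ref{s:aux} contains two lemmas, from which the theorem is deduced in
Section~\ref{s:main}. Section~\ref{s:unique}, which is not needed for the
proof, derives uniqueness results and gives an example. Section~\ref{s:end}
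is a brief summary.

We now fix notation. In what follows,
\[
\text{$X$ is a real Banach space, paired with its dual $X^*$ by
$\scal{\cdot}{\cdot}$.}
\]
An operator $A\colon X\To X^*$ has graph $\gra A=\{(x,x^*)\mid x^*\in Ax\}$ and
domain $\dom A=\{x\mid Ax\neq\varnothing\}$. We write $A\subseteq B$ for
$\gra A\subseteq\gra B$. Sums are formed pointwise, so
$\dom(A+B)=\dom A\cap\dom B$. We call $A$ \emph{monotone} if
$\scal{x-y}{x^*-y^*}\geq0$ for all $(x,x^*),(y,y^*)\in\gra A$, and
\emph{maximal monotone} if, in addition, every monotone $B\supseteq A$ equals
$A$.

A \emph{linear relation} is an operator $A$ whose graph is a linear subspace.
Its \emph{adjoint} $A^*\colon X\To X^*$ is given by
\begin{equation}\label{e:adj}
z^*\in A^*x\quad\Leftrightarrow\quad
\big(\forall (y,y^*)\in\gra A\big)\ \ \scal{y}{z^*}=\scal{x}{y^*}.
\end{equation}
(For nonreflexive $X$, this is the restriction to $X$ of the usual adjoint.)
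A linear relation $A$ is \emph{symmetric} if $A\subseteq A^*$, and \emph{skew}
if $\scal{x}{x^*}=0$ on $\gra A$. The linear relations
\[
A_+:=\half A+\half A^*\qquad\text{and}\qquad A_\circ:=\half A-\half A^*
\]
both have domain $\dom A\cap\dom A^*$. Taking $y=x$ in \eqref{e:adj} shows that
$A_\circ$ is skew. A \emph{linear selection} of a linear relation $B$ is a
linear map $S\colon\dom B\to X^*$ with $S\subseteq B$. One always exists:
choose values on a Hamel basis of $\dom B$ and extend linearly.

For $f\colon X\to\RX$ and $f(x)<+\infty$, the set $\partial f(x)$ consists of
all $u^*\in X^*$ such that $f(x)+\scal{\cdot-x}{u^*}\leq f$. If $f(x)=+\infty$,
then $\partial f(x)=\varnothing$. Lower semicontinuity is not required here.
Adding two subgradient inequalities shows that $\partial f$ is monotone, and
hence so is its sum with any skew linear relation. Finally, $\overline f$
denotes the largest lower semicontinuous minorant of $f$.

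\begin{definition}[Borwein-Wiersma decomposition \cite{BW,BWY}]
A \emph{Borwein-Wiersma decomposition} of $A\colon X\To X^*$ is a
representation $A=\partial f+S$ in which $f\colon X\to\RX$ is a proper lower
semicontinuous convex function and $S$ is an at most single-valued skew linear
relation. If there is one, $A$ is called \emph{Borwein-Wiersma decomposable}.
\end{definition}

\section{Auxiliary results on the quadratic form}\label{s:aux}

Let $A\colon X\To X^*$ be a monotone linear relation. We first recall its
quadratic form (cf.\ \cite[Propositions~2.2 and~2.3]{BWY3}). If
$x^*,a^*\in Ax$, then $\scal{x}{x^*+t(a^*-x^*)}\geq0$ for all $t\in\RR$, which
forces $\scal{x}{a^*}=\scal{x}{x^*}$. Thus
\[
q_A(x):=\begin{cases}
\half\scal{x}{x^*},&\text{if $x^*\in Ax$;}\\
+\infty,&\text{if $x\notin\dom A$}
\end{cases}
\]
is well defined and nonnegative. For $(x,x^*),(y,y^*)\in\gra A$ and $t\in\RR$,
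\begin{equation}\label{e:expand}
q_A(x+ty)=q_A(x)+\tfrac t2\big(\scal{y}{x^*}+\scal{x}{y^*}\big)+t^2q_A(y).
\end{equation}
In particular, $q_A$ is convex. Hence $\overline{q_A}$ is convex, and it is
proper because $0\leq\overline{q_A}\leq q_A$. Moreover,
\begin{equation}\label{e:hull}
\partial q_A\subseteq\partial\overline{q_A},
\end{equation}
since a continuous affine minorant of $q_A$ that touches $q_A$ at $x$ also lies
below $\overline{q_A}$ and touches it at $x$.

\begin{lemma}[subdifferential of the quadratic form]\label{l:key}
Let $A\colon X\To X^*$ be a monotone linear relation. Then $\partial q_A=A_+$.
\end{lemma}

\begin{proof}
Both sides are empty outside $\dom A$. Fix $(x,x^*)\in\gra A$ and $u^*\in X^*$.
By \eqref{e:expand}, for all $(y,y^*)\in\gra A$ and $t\in\RR$,
\[
q_A(x+ty)-q_A(x)-\scal{ty}{u^*}
=\tfrac t2\big(\scal{x}{y^*}-\scal{y}{2u^*-x^*}\big)+t^2q_A(y).
\]
Since $q_A=+\infty$ outside the subspace $\dom A$, we have
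$u^*\in\partial q_A(x)$ if and only if all these numbers are nonnegative.
A polynomial $bt+ct^2$ with $c\geq0$ is nonnegative on $\RR$ if and only if
$b=0$. Therefore, by \eqref{e:adj},
\begin{equation}\label{e:key}
u^*\in\partial q_A(x)\quad\Leftrightarrow\quad 2u^*-x^*\in A^*x.
\end{equation}
Thus $\partial q_A(x)=\half x^*+\half A^*x$ for every $x^*\in Ax$. Now take the
union over $x^*\in Ax$.
\end{proof}

\begin{lemma}[recovering the potential]\label{l:ray}
Let $A\colon X\To X^*$ be a monotone linear relation with a Borwein-Wiersma
decomposition $A=\partial f+S$, and let $x\in\dom A$. Then
\[
f(x)=f(0)+q_A(x)\qquad\text{and}\qquad\partial f(x)\subseteq\partial q_A(x).
\]
\end{lemma}

\begin{proof}
Take $x^*\in Ax$. By linearity, $t(x^*-Sx)\in\partial f(tx)$ for every
$t\in\RR$; in particular, $f(tx)$ is finite. As $\scal{x}{Sx}=0$, the
subgradient inequality gives
\[
f(sx)-f(tx)\geq 2t(s-t)\,q_A(x),\qquad\forall s,t\in\RR.
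\]
In terms of $\varphi(t):=f(tx)-t^2q_A(x)$, this reads
$\varphi(t)-\varphi(s)\leq(s-t)^2q_A(x)$. Exchanging $s$ and $t$, we get
$|\varphi(s)-\varphi(t)|\leq(s-t)^2q_A(x)$. Hence $\varphi'\equiv0$ and
$\varphi(1)=\varphi(0)$, which is the first claim. So $f-f(0)\leq q_A$ on $X$,
with equality on $\dom A$, and the second claim follows from the definition of
a subgradient.
\end{proof}

\section{Characterization of decomposability}\label{s:main}

The next result contains \cite[Theorem~5.1]{BWY} and the explicit decomposition
of \cite[Theorem~3.7]{BWY}.

\begin{theorem}[Bauschke-Wang-Yao]\label{t:main}
For a maximal monotone linear relation $A\colon X\To X^*$, the following
conditions are equivalent.
\begin{enumerate}
\item\label{m1} $A$ is Borwein-Wiersma decomposable.
\item\label{m2} $\dom A\subseteq\dom A^*$.
\item\label{m3} $A=A_++A_\circ$.
\end{enumerate}
When they hold, $A=\partial\overline{q_A}+S$ for every linear selection $S$ of
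$A_\circ$.
\end{theorem}

\begin{proof}
``\ref{m1}$\Rightarrow$\ref{m2}'':
Let $A=\partial f+S$ be a Borwein-Wiersma decomposition, and let $x\in\dom A$.
By Lemmas~\ref{l:ray} and~\ref{l:key},
$\varnothing\neq\partial f(x)\subseteq\partial q_A(x)=A_+x$. Hence
$x\in\dom A^*$.

``\ref{m3}$\Rightarrow$\ref{m2}'':
We have $\dom A=\dom(A_++A_\circ)\subseteq\dom A^*$.

``\ref{m2}$\Rightarrow$\ref{m1}\&\ref{m3}'':
Let $S$ be a linear selection of $A_\circ$. It is skew, and $\dom S=\dom A$ by
\ref{m2}. Given $(x,x^*)\in\gra A$, write $Sx=\half a^*-\half z^*$ with
$a^*\in Ax$ and $z^*\in A^*x$. Since $2x^*-a^*\in Ax$,
\[
x^*-Sx=\half(2x^*-a^*)+\half z^*\in A_+x.
\]
Thus $A\subseteq A_++S$. By Lemma~\ref{l:key} and \eqref{e:hull}, it follows
that
\[
A\subseteq\partial\overline{q_A}+S
\qquad\text{and}\qquad
A\subseteq A_++A_\circ=\partial q_A+A_\circ.
\]
Each right side is a subdifferential operator plus a skew linear relation, so
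it is monotone. By the maximality of $A$, both inclusions are equalities.
\end{proof}

\section{Uniqueness results and an example}\label{s:unique}

The two lemmas also give \cite[Theorem~4.8 and Proposition~4.10(i)]{BWY}.

\begin{corollary}[uniqueness]
Let $A=\partial f+S$ be a Borwein-Wiersma decomposition of a maximal monotone
linear relation, and let $x\in\dom A$. Then
\[
f(x)=f(0)+\overline{q_A}(x),\qquad Sx\in A_\circ x,
\qquad\text{and}\qquad\partial f(x)=A_+x.
\]
\end{corollary}

\begin{proof}
Applying Lemma~\ref{l:ray} to the given decomposition and to the one in
Theorem~\ref{t:main}, we obtain $f(x)-f(0)=q_A(x)=\overline{q_A}(x)$.
Next, take $x^*\in Ax$. By the two lemmas,
$x^*-Sx\in\partial f(x)\subseteq A_+x$, say $x^*-Sx=\half a^*+\half z^*$ with
$a^*\in Ax$ and $z^*\in A^*x$. Then
$Sx=\half(2x^*-a^*)-\half z^*\in A_\circ x$. Finally,
Theorem~\ref{t:main}\ref{m3} gives $A_+x+Sx\subseteq Ax=\partial f(x)+Sx$,
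whence $A_+x\subseteq\partial f(x)$.
\end{proof}

The symmetry of linear subdifferential operators, which is the main step of the
original proof, now comes as a by-product (cf.\ \cite[Theorem~5.1]{PS} and
\cite[Theorem~4.6]{BWY}).

\begin{corollary}
A maximal monotone linear relation $A\colon X\To X^*$ is the subdifferential
operator of a proper lower semicontinuous convex function if and only if it is
symmetric.
\end{corollary}

\begin{proof}
``$\Rightarrow$'': Lemma~\ref{l:ray} with $S=0$ gives $A\subseteq\partial q_A$.
Now \eqref{e:key} with $u^*=x^*$ gives $A\subseteq A^*$.
``$\Leftarrow$'': We have
$A\subseteq A_+=\partial q_A\subseteq\partial\overline{q_A}$, and equality holds
by maximality.
\end{proof}

The following operator, taken from \cite[Example~5.4]{BWY}, shows why
Lemma~\ref{l:key} must be stated for $q_A$ rather than $\overline{q_A}$.

\begin{example}[inverse Volterra operator]\label{ex:volterra}
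Let $X=L^2[0,1]$, and let $Ax=x'$ on the space of absolutely continuous $x$
with $x'\in X$ and $x(0)=0$. Being the inverse of a continuous, everywhere
defined, monotone linear operator, $A$ is maximal monotone. On $\dom A$ we have
$q_A(x)=\tfrac14x(1)^2$. This vanishes on a dense subspace of $X$, so
$\overline{q_A}=0$ and $\dom\partial\overline{q_A}=X$. On the other hand, if
$x\in\dom A$ and $x(1)\neq0$, then $q_A$ is not lower semicontinuous at $x$,
and so it has no subgradient there. By Lemma~\ref{l:key}, $x\notin\dom A^*$.
Hence $A$ is not Borwein-Wiersma decomposable, even though $\overline{q_A}$ is
subdifferentiable everywhere.
\end{example}

\section{Conclusion}\label{s:end}

For a monotone linear relation, the condition $\dom A\subseteq\dom A^*$ says
exactly that $q_A$ has a subgradient at every point of its domain.
A Borwein-Wiersma decomposition supplies such subgradients, because its
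potential agrees with $q_A$ on $\dom A$ up to a constant. Conversely, when these
subgradients exist, $\partial\overline{q_A}+S$ is a monotone extension of $A$,
and it equals $A$ if $A$ is maximal. Beyond the definitions, the argument needs
only that a function on $\RR$ with zero derivative is constant, that the closure
of a convex epigraph is convex, and that a vector space has a basis.

\end{document}
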